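# Criteria for all simple singularities of wave fronts of corank at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saji gave criteria for the $D_4^\pm$ singularities of wave fronts in $\mathbb R^3$ and $\mathbb R^4$. We give necessary and sufficient criteria, in every dimension, for every simple front singularity of corank at least two. These include the stable singularities $D_k^\pm,E_6,E_7,E_8$ and their generic hyperplane sections. The main condition is that the components of the normal and the signed volume density span the local algebra. In $\mathbb R^3$ we also settle the first case beyond Saji's theorem: we classify completely the rank-zero fronts whose area density has a cusp.

## 1. Introduction

All germs are real, $C^\infty$ and based at the origin. We write $\mathcal E_n$ for the ring of function germs and $\mathfrak m$ for a maximal ideal. A *front* is a germ $f:(\mathbb R^n,0)\to(\mathbb R^{n+1},0)$ with a unit normal $\nu$ such that $(f,\nu)$ is an immersion. Right-left equivalence is denoted by $\sim$. Put
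$$\lambda=\det(\partial_1f,\dots,\partial_nf,\nu),\qquad K=\ker df_0,\qquad r=\dim K,$$
$$Q(f)=\mathcal E_n/(f_1,\dots,f_{n+1}),\qquad \mu=\dim Q(f).$$
We orient the source so that the parallel front $f+\varepsilon\nu$ has positive density at $0$ for small $\varepsilon>0$. If $r=2$, then $d\lambda_0=0$, and $B$ denotes the restriction of $\operatorname{Hess}\lambda(0)$ to $K$.

### Known results

In corank one there are criteria for cuspidal edges and swallowtails [8], cuspidal lips and beaks [7], and the stable $A_k$ singularities in all dimensions [15].

In corank two, Saji [13] proved that a front in $\mathbb R^3$ is a $D_4^\pm$ singularity if and only if $df_0=0$ and $\mp\det\operatorname{Hess}\lambda(0)>0$. With one further condition he also characterized the stable $D_4^\pm$ in $\mathbb R^4$. To my knowledge these are still the only criteria of this kind in corank two. The later papers [11, 14] count $D_4$ points and study their geometry. Ishikawa [6, Theorem 2.2] characterized Legendre stability by the local algebra.

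The normal forms $\varphi[g]$ below are of a familiar kind. They go back to Arnold [2] and Zakalyukin [16]; compare Goryunov's simple projections [5] and the theory of augmentations [3, 4]. I do not claim the list of these forms as new. What is new is their recognition from a parametrization (Theorems A–C) and the classification in Theorem D.

### The models

Write $\psi\approx\psi'$ if $\psi'=\rho\cdot(\psi\circ h)$ with $\rho>0$ and $h$ a diffeomorphism. As in [13], put
$$\varphi_f=\langle f,\nu\rangle\big|_{f^{-1}((\operatorname{im}df_0)^\perp)}.$$
This is a function of $r$ variables.

Let $\varphi(u_1,\dots,u_r)\in\mathfrak m^3$ be weighted homogeneous of weight $1$, the variables having positive weights. Call $\varphi$ *admissible* if $Q=\mathcal E_r/(\varphi_u)$ has finite dimension $\mu\ge3$ and has no nonzero element of weight $1$. Fix a homogeneous basis $e_1,\dots,e_\mu$ of $Q$, with weights $w_j$, that begins with $1,u_1,\dots,u_r$. Choose it so that $(1-w_\mu)e_\mu$ is a positive multiple of $\det\varphi_{uu}$ in $Q$. The main examples are these.

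| type | $\varphi$ | $e_1,\dots,e_{\mu-1}$ | $e_\mu$ |
|---|---|---|---|
| $D_k^\pm$ | $u^2v\pm v^{k-1}$ | $1,u,v,\dots,v^{k-3}$ | $-u^2$ |
| $E_6$ | $u^3+v^4$ | $1,u,v,v^2,uv$ | $uv^2$ |
| $E_7$ | $u^3+uv^3$ | $1,u,v,v^2,uv,u^2$ | $u^2v$ |
| $E_8$ | $u^3+v^5$ | $1,u,v,v^2,v^3,uv,uv^2$ | $uv^3$ |

For odd $k$ only the sign $+$ is used. In this table $-\varphi\approx\varphi$ except for $E_6$ and for $D_k$ with $k$ odd. Admissible germs exist in every corank: take $\sum u_i^{p_i}$ with pairwise coprime $p_i\ge4$.

We say that $f$ *has type* $\varphi$ if $\varphi_f\approx\pm\varphi$. Changing the sign of $\nu$ if necessary, we then have $\varphi_f\approx\varphi$.

Let $g:(\mathbb R^m,0)\to(\mathbb R,0)$ with $m\ge0$. We denote by $\varphi[g]$ the front, of dimension $n=\mu-2+m$, generated (see §2) by
$$\varphi(u)+\sum_{j<\mu}t_je_j(u)+g(s)e_\mu(u).$$
For example, $D_k^\pm[g]$ is the map $(u,v,t,s)\mapsto(S_u,S_v,t,s,S-uS_u-vS_v)$, where
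$$S=u^2v\pm v^{k-1}+\sum_{j=2}^{k-3}t_jv^j-g(s)u^2 .$$
Saji's singularities are $D_4^\pm[0]$ with $m=0$ and $D_4^\pm[s]$ with $m=1$.

### The results

The basic condition is
$$\nu_1,\dots,\nu_{n+1},\lambda\quad\text{span }Q(f)\text{ over }\mathbb R.\tag{$*$}$$

We also need a way to read off $g$. Suppose $f$ has admissible type. Choose a basis $b_1=1,b_2,\dots,b_\mu=\lambda$ of $Q(f)$ with $b_j\in\mathfrak m$ for $j>1$. Let $\bar f$ be the orthogonal projection of $f$ to $\nu(0)^\perp\cong\mathbb R^n$. Expand the height of $f$ in formal power series:
$$\langle f,\nu(0)\rangle=\sum_{j=1}^\mu a_j(\bar f)\,b_j,\qquad\text{and put}\qquad g_f=a_\mu\big|_{\{a_2=\dots=a_{\mu-1}=0\}} .$$
This expansion is one row of the Mond–Pellikaan presentation [10].

**Theorem A.** *Let $\varphi$ be admissible and $\varphi_f\approx\varphi$. Put $m=n+2-\mu$.*

1. *$f\sim\varphi[g]$ for some $g$ if and only if $(*)$ holds. In particular, if $m=0$, then $f\sim\varphi[0]$ if and only if $(*)$ holds.*
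2. *$f$ is equivalent to the stable germ $\varphi[s_1]$ if and only if $\nu_1,\dots,\nu_{n+1}$ span $Q(f)$.*
3. *Assume $(*)$. Then $a_2=\dots=a_{\mu-1}=0$ is a smooth formal manifold of dimension $m$. If $g$ is finitely determined, then $f\sim\varphi[g]$ if and only if either $g_f\approx g$, or $r$ is even, $-\varphi\approx\varphi$ and $g_f\approx-g$. Here $g_f$ and $g$ are compared as formal series.*

Part 2 is essentially the known stability criterion [6].

Call $f$ *simple* if there is a finite list of right-left classes with the following property. For every smooth deformation $(f_a,\nu_a)$ through fronts, the germs of $f_a$ at $p$ belong to the list for all $(a,p)$ near $0$. Call a function germ *simple* if it is regular, or of type $A$, $D$ or $E$, or has no variables.

**Theorem B.**

1. *Let $r=2$. Then $f$ has type*
   - *$D_4^\pm$ if and only if $\mp\det B>0$;*
   - *$D_k$ $(k\ge5)$ if and only if $\operatorname{rank}B=1$ and $\mu=k$;*
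   - *$E_k$ $(k=6,7,8)$ if and only if $B=0$ and $\mu=k$.*
2. *A front with $r\geq2$ is simple if and only if it has one of these types, satisfies $(*)$, and $g_f$ is simple.*

Thus Theorems A and B recognize every simple front of corank at least two. For $n=2$ these are exactly Saji's two germs. For $n=3$ they are $D_4^\pm[s^j]$ $(j\ge1)$ and $D_5[0]$.

Each test uses finitely many Taylor coefficients. Indeed, by Nakayama's lemma, $\mu=k$ if and only if $\dim\mathcal E_n/((f)+\mathfrak m^{k+1})=k$, and $(*)$ is then a rank condition on $k$-jets.

For the $D$ series the conditions can be written with derivatives along one curve, in the spirit of Porteous's probes [12]. Given a regular curve $\gamma$ through $0$, write $h^{(j)}=(h\circ\gamma)^{(j)}(0)$.

**Theorem C.** *Let $r=2$, $\operatorname{rank}B=1$ and $k\ge5$. Choose $\xi\in K$ with $B(\xi,\xi)\neq0$.*

1. *$f$ has type $D_k$ if and only if there is a regular curve with*
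$$f'=\dots=f^{(k-3)}=0,\qquad \kappa:=\langle f^{(k-2)},\nu'\rangle\ne0 .$$
*For even $k$, the sign in $D_k^\pm$ is that of $\kappa\,\langle d^2f_0(\xi,\xi),\nu'\rangle$. For odd $k$, $\varphi_f\approx u^2v+v^{k-1}$ if and only if $\kappa>0$.*
2. *For any such curve, $(*)$ holds if and only if $\nu(0),\,d\nu_0(\xi),\,\nu',\dots,\nu^{(k-3)}$ are linearly independent.*
3. *For any such curve there are $\alpha,\beta\in\mathbb R$ and $\zeta\in\mathbb R^n$ such that the operator*
$$\mathcal Dh=h^{(k-2)}+\alpha\,d^2h_0(\xi,\xi)+\beta\,d^2h_0(\xi,\gamma'(0))+dh_0(\zeta)$$
*kills $f$. The front is the stable $D_k^\pm$ singularity if and only if $\mathcal D\nu$ and the vectors in part 2 are linearly independent.*

The curve is found by solving linear equations, as explained in §5.

Finally we return to $\mathbb R^3$. Saji's theorem treats rank-zero fronts for which $\lambda$ is a Morse function. In the next case $\lambda$ has a cusp. Put
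$$f_S=(S_u,\ S_v,\ S-uS_u-vS_v),\qquad S_{abc}=u^2v+v^4+a\,uv^3+b\,v^6+c\,v^7 .$$

**Theorem D.** *A front in $\mathbb R^3$ is equivalent to some $f_{S_{abc}}$ if and only if $df_0=0$, $\operatorname{Hess}\lambda(0)$ has rank one, and $d^3\lambda_0(\eta,\eta,\eta)\ne0$ for $\eta$ spanning its kernel.*

*Two triples $(a,b,c)$ and $(a',b',c')$ give equivalent fronts if and only if, for some $\kappa\ne0$,*
$$a'=\kappa a,\qquad b'=\kappa^4b,\qquad\text{and, if }a=0,\quad c'=\kappa^6c .$$
*In particular, $b/a^4$ is a complete invariant when $a\ne0$.*

## 2. Generating families

A *Morse family* is a germ $F(u,X)$ on $\mathbb R^r\times\mathbb R^{n+1}$ such that $F(u,0)\in\mathfrak m^3$ and $(F,F_u)$ is a submersion. The projection of $C_F=\{F=F_u=0\}$ to the $X$-space is a front $f_F$ of corank $r$. We give it the normal $\nu=-F_X/|F_X|$.

Two families are *equivalent* if $F'=\rho\cdot F(U(u,X),T(X))$, with $\rho$ a unit and $(U,T)$ a diffeomorphism. The equivalence is *positive* if $\rho>0$. Equivalent families give equivalent fronts, and positive equivalences preserve the co-orientation.

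Every front comes from a Morse family. Choose orthonormal coordinates $X=(x,y,z)\in\mathbb R^r\times\mathbb R^{n-r}\times\mathbb R$ such that $\nu(0)=\partial_z$ and $\operatorname{im}df_0$ is the $y$-space. Write $\nu$ as a positive multiple of $(u,q,1)$. The form $\langle df,d\nu\rangle$ is symmetric, so $d\nu_0$ maps $K$ into the $x$-space. It does so injectively because $f$ is a front. Hence $(u,y)$ are coordinates on the source. The function $S=z+u\cdot x$ satisfies $dS=x\,du-q\,dy$, so
$$f=(S_u,\ y,\ S-u\cdot S_u)=f_F,\qquad F=S(u,y)-x\cdot u-z,\tag{1}$$
$$|(u,q,1)|\,\langle f,\nu\rangle=S-y\cdot S_y=S(u,0)+O(|y|^2).\tag{2}$$
In particular $\varphi_f\approx S(u,0)$. The same construction applies to deformations of $f$.

We use four standard facts, for which see [1].

**(F1)** Morse families defining the same Legendrian germ are equivalent with $T=\mathrm{id}$.

If $\mu<\infty$, then $f$ is finite-to-one and its regular points are dense. A right-left equivalence therefore preserves the Legendrian lift. So in this case equivalent fronts have equivalent Morse families, and the equivalence is positive when the co-orientation is preserved.

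**(F2)** For an isolated singularity, $\det\varphi_{uu}$ spans the socle of $\mathcal E_r/(\varphi_u)$. If a linear form $\ell$ is nonzero on the socle, the pairing $\ell(ab)$ is nondegenerate.

**(F3)** Every unfolding of an admissible $\varphi$ is positively equivalent, with $T=\mathrm{id}$, to some $\mathcal V(u,G(X))$, where
$$\mathcal V(u,t)=\varphi+\sum_{j=1}^\mu t_je_j .$$
An unfolding of a germ $\psi$ is contact-versal if its initial velocities span $\mathcal E_r/(\psi,\psi_u)$. Versality is an open condition. Versal unfoldings of contact-equivalent germs with the same number of parameters are equivalent.

**(F4)** Only finitely many $\approx$-classes occur near the origin in deformations of a simple function germ. If $\psi$ is not simple, then for any finite list of contact classes there is a deformation $\psi_a$, with constant 2-jet, in which germs of finite Milnor number outside the list occur for arbitrarily small $a$.

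**Lemma 1.** *Let $f=f_F$ and $\psi=F(\cdot,0)$. Then $Q(f)=\mathcal E_r/(\psi,\psi_u)$, and $\lambda$ is a positive function times $\det F_{uu}|_{C_F}$.*

*Proof.* The first claim holds because $Q(f)=\mathcal E_{r+n+1}/(F,F_u,X)$.

The rows of $F_{uX}$ and $F_X$ are independent at $0$. Choose $n-r$ linear forms $y$ such that the matrix $M$ with rows $F_{uX},y,F_X$ is invertible. Then $(u,y)$ are coordinates on $C_F$. Differentiating $F=F_u=0$ gives $F_{uX}f_u=-F_{uu}$, $F_{uX}f_y=0$ and $F_X\,df=0$. Hence
$$\det M\cdot\det(f_u,f_y,\nu)=-|F_X|\det(-F_{uu}).$$
At $0$ we have $\nu_u=-\pi F_{uX}^{\mathsf T}/|F_X|$, where $\pi$ is the projection to $\nu(0)^\perp$. So at $0$ the same formula holds for $\det(\nu_u,f_y,\nu)$, with $F_{uu}$ replaced by the positive definite matrix $F_{uX}\pi F_{uX}^{\mathsf T}/|F_X|$. Our orientation convention makes $\lambda$ a positive multiple of $\det(f_u,f_y,\nu)/\det(\nu_u,f_y,\nu)(0)$. The claim follows. ∎

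Under an equivalence of families we have, on the critical sets,
$$F'_X=\rho\,F_X\,dT,\qquad \det F'_{uu}=\rho^r(\det U_u)^2\det F_{uu}.\tag{3}$$
The matrix $dT$ is constant modulo $(X)$. So the span of the $\nu_i$ in $Q(f)$ changes only by multiplication by a unit. For admissible types, $\mathbb R\lambda$ is the socle of $Q(f)$, and units preserve it. Therefore both spanning conditions in Theorem A are right-left invariant. Also, positive equivalences preserve $\lambda$ up to a positive factor, and reversing $\nu$ multiplies $\lambda$ by $(-1)^r$.

## 3. Proof of Theorem A

Let $E$ be the Euler field in $u$, so that $E\varphi=\varphi$. Then
$$\mathcal V=E\mathcal V+\sum_j(1-w_j)t_je_j.\tag{4}$$
By Malgrange's preparation theorem, $e_ie_j\equiv\sum_kc_{ij}^k(t)e_k$ modulo $(\mathcal V_u)$. Define
$$\delta_i=\sum_{j,k}(1-w_j)\,t_j\,c_{ij}^k(t)\,\partial_{t_k}.$$
Multiplying (4) by $e_i$ gives
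$$e_i\mathcal V\equiv\sum_k(\delta_it_k)\,e_k=\delta_i\mathcal V\pmod{(\mathcal V_u)},\tag{5}$$
and the coefficients of $\mathcal V_u$ in this congruence vanish at the origin. Thus $\delta_i$ lifts to a field $\tilde\delta_i$ on the $(u,t)$-space that vanishes at $0$ and satisfies $\tilde\delta_i\mathcal V=e_i\mathcal V$.

For a function $\sigma(t,s)$, define $\ell\in Q^*$ by $\ell(e_k)=\sigma_{t_k}(0)$. Then
$$\delta_i\sigma=\sum_jM_{ij}t_j,\qquad M_{ij}(0)=(1-w_j)\,\ell(e_ie_j).\tag{6}$$
By admissibility and (F2), the matrix $M(0)$ is invertible whenever $\sigma_{t_\mu}(0)\ne0$.

The next lemma is the Arnold–Zakalyukin argument [2, 16] with parameters. Write $t'=(t_1,\dots,t_{\mu-1})$.

**Lemma 2.** *Let $\chi(t',s)$ vanish at $0$, and put $g(s)=\chi(0,s)$. Then $\mathcal V(u,t',\chi)$ and $\mathcal V(u,t',g)$ are positively equivalent by an equivalence preserving $s$.*

*Proof.* Put $\sigma_\tau=t_\mu-g-\tau(\chi-g)$ for $0\le\tau\le1$. Then $\partial_\tau\sigma_\tau$ lies in the ideal $(t)$, and $\partial\sigma_\tau/\partial t_\mu=1$. By (6) there are smooth functions $\alpha_i(t,s,\tau)$, defined near $\{0\}\times[0,1]$, with
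$$\sum_i\alpha_i\,\delta_i\sigma_\tau=-\partial_\tau\sigma_\tau .$$
The field $\sum\alpha_i\tilde\delta_i$ vanishes at the origin, so its flow exists near the origin up to time $1$. This flow is fibred over the $(t,s)$-space and preserves $s$. It multiplies $\mathcal V$ by a positive function and carries $\{\sigma_0=0\}$ to $\{\sigma_1=0\}$. Its restriction to $\{\sigma_0=0\}$ is the required equivalence. ∎

**Parts 1 and 2.** By (F3) we may assume that $f$ is generated by $\mathcal V(u,G(X))$. Identify $\mathbb R^\mu$ with $Q$ by the basis $e_j$. Up to a unit, the span of the $\nu_i$ is $\operatorname{im}dG_0$.

So the $\nu_i$ span $Q$ exactly when $G$ is a submersion. In that case $G=(t',s_1)$ in suitable coordinates.

Likewise, $(*)$ holds exactly when $(G_1,\dots,G_{\mu-1})$ is a submersion. In that case $G=(t',\chi(t',s))$ in suitable coordinates, and Lemma 2 gives a co-oriented equivalence of $f$ with some $\varphi[g]$.

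The converse statements follow because the models satisfy the respective conditions, which are invariant.

**Part 3.** First we check that the expansion defining $g_f$ exists. In (1), the germ $S(u,0)\approx\varphi$ lies in its own Jacobian ideal. So the last component of $f$ lies in the ideal generated by $\bar f=(S_u,y)$. Thus $\bar f$ has local algebra $Q(f)$, and the formal preparation theorem gives the expansion.

Now suppose $f$ is equivalent to $\varphi[g_0]$, with co-orientation preserved. We claim that $g_f\approx g_0$ formally.

Let $F=\mathcal V(u,t',g_0(s))$, $R=\mathbb R[[t',s]]$ and $A=R[[u]]/(F_u)$. The ring $A$ is a complete intersection, finite over $R$ and of the same dimension. It is therefore free over $R$, and any lift of a basis of $Q$ is a basis.

Transport the relation $(a_1-z)+a_2b_2+\dots+a_\mu b_\mu=0$ to the model. It becomes
$$\sum_j\hat a_jb_j=\beta F\quad\text{in }A,$$
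with $\hat a_j\in R$ and $\beta\in A$. By Lemma 1 and (3), the class of $b_\mu$ in $Q$ is a positive multiple of $(1-w_\mu)e_\mu$.

Put $\hat t_k=(1-w_k)t_k$ for $k<\mu$, and $\hat t_\mu=(1-w_\mu)g_0$. By (4), $F=\sum\hat t_ke_k$ in $A$. Writing $\beta e_k=\sum_jP_{jk}b_j$ with $P_{jk}\in R$, we obtain
$$\hat a=P\,\hat t.$$
Since $P_{1k}(0)$ equals $\beta(0)$ for $k=1$ and vanishes otherwise, $d\hat a_1(0)=\beta(0)\,dt_1$. The covector $d(a_1-z)$ is negative on $\nu(0)$, and the model has normal $-\partial_{t_1}$ at the origin. As the co-orientation is preserved, $\beta(0)>0$. Hence $P$ is invertible. Since $e_\mu$ lies in the socle,
$$P_{j\mu}(0)=0\quad(j<\mu),\qquad(1-w_\mu)P_{\mu\mu}(0)>0 .$$

It follows that $\partial(\hat a_1,\dots,\hat a_{\mu-1})/\partial t'$ is invertible at $0$. So $Z=\{\hat a_1=\dots=\hat a_{\mu-1}=0\}$ is smooth, with coordinates $s$. On $Z$ we have $\hat t_\mu=(P^{-1})_{\mu\mu}\hat a_\mu$, so $\hat a_\mu|_Z$ is a positive unit times $g_0$. In the original coordinates, $Z$ is the graph $z=a_1$ over $\{a_2=\dots=a_{\mu-1}=0\}$. This proves the smoothness assertion and the claim.

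Conversely, suppose $g_f\approx g$ with $g$ finitely determined, and take $g_0$ from part 1. By the claim and finite determinacy, $g_0\approx g$ as smooth germs. A coordinate change in $s$ does not change the class of $\varphi[g]$. Neither does a positive factor $\rho(s)$: with $\kappa=\rho^{1/(1-w_\mu)}$, the scaling
$$u_i\mapsto\kappa^{\operatorname{wt}u_i}u_i,\qquad t_j\mapsto\kappa^{1-w_j}t_j$$
multiplies $\mathcal V$ by $\kappa$ and $t_\mu$ by $\rho$. So $f\sim\varphi[g]$.

Finally, reversing $\nu$ replaces $(\varphi_f,g_f)$ by $(-\varphi_f,(-1)^{r+1}g_f)$. Every equivalence preserves the co-orientation for one of $\pm\nu$. This gives the stated alternative. ∎

## 4. Proof of Theorem B

### Part 1

By Lemma 1, the form $B$ is proportional to the Hessian determinant of the cubic part of $S(u,0)$. Up to linear equivalence this cubic is $u^2v\pm v^3$, $u^2v$, $u^3$ or $0$. The Hessian determinants are $\pm12v^2-4u^2$, $-4u^2$, $0$ and $0$.

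Now apply Arnold's classification [1]. The first cubic gives $D_4^\pm$. The second gives $D_\mu$ with $\mu\geq5$, or $\mu=\infty$. In the other two cases the germ is $E_6$, $E_7$ or $E_8$, or it deforms to a germ of type $X_9$ or $J_{10}$. In the last event $\mu\ge9$, by semicontinuity of the Tjurina number. ∎

**Remark.** For type $D_4^\pm$, condition $(*)$ is automatic, since by (1) the span of the $\nu_i$ contains $1,u,v$ up to a common unit. For $n=2$ this recovers Saji's theorem. For $D_4^\pm[g]$, the density is a unit times
$$-4u^2\pm12(v-g/2)^2\mp3g^2 .$$
So for every $n\ge3$, a front is the stable $D_4^\pm$ singularity if and only if $r=2$, $\mp\det B>0$ and $\operatorname{rank}\operatorname{Hess}\lambda(0)=3$.

### Part 2: the conditions are sufficient

Let $f_a$ be a deformation of $f$. Apply (F3) to its generating family, and then Lemma 2 with $(s,a)$ in place of $s$. The deformation is then generated by $\mathcal V(u,t',g_a(s))$, where $g_0\approx g_f$ is simple. Consider a point of the critical set near the origin, and put $t=(t',g_a(s))$.

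If $t=0$, then $u=0$ and the germ is $\varphi[g_a(s+\cdot)]$. By (F4) and Theorem A, these germs lie in a fixed finite list.

If $t\ne0$, then (6) with $\sigma=t_\mu$ shows that some $\delta_it_\mu$ is nonzero at $t$. By (5), $e_\mu$ is then a linear combination of $e_1,\dots,e_{\mu-1}$ in the local algebra of $(\mathcal V,\mathcal V_u)(\cdot,t)$ at $u$. The $e_j$ span this algebra, by openness of versality. So the generating family of $f_a$ is versal at this point. By (F3) and (F4), these germs also lie in a fixed finite list.

### Part 2: the conditions are necessary

Let $f$ be simple with $r\ge2$. Adding elements of $\mathfrak m^3\subset\mathcal E_r$ to $S$ in (1) deforms $f$ through fronts. By (F1) and (F4), $\varphi_f$ is therefore simple. It lies in $\mathfrak m^3$, so $r=2$ and the type is $D$ or $E$. Once $(*)$ is known we have $f\sim\varphi[g]$, and then (F4) and Theorem A(3) force $g$ to be simple. It remains to prove $(*)$.

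Let $f$ be generated by $\mathcal V(u,G(X))$.

**Lemma 3.** *Let $G_a$ be a smooth finite-dimensional deformation of $G$ with $G_a(0)=0$. For almost every small $a$, each derivative $\dot G$ of $G_a$ with respect to the parameters satisfies*
$$\dot G\equiv dG_a(\zeta)+\sum_i\alpha_i\,(\delta_i\circ G_a)\pmod{\mathfrak m^3}\tag{7}$$
*for some formal series $\alpha_i(X)$ and some vector field $\zeta(X)$ with $\zeta(0)=0$.*

*Proof.* Put $F_a=\mathcal V(u,G_a)$. By simplicity and (F1), the $3\mu$-jets of the $F_a$ lie in finitely many orbits of the Lie group of jets of equivalences.

The set where a smooth function vanishes but its differential does not has measure zero. Apply this to local equations of the orbits. For almost every $a$, all parameter derivatives of $j^{3\mu}F_a$ are then tangent to the orbit. Writing $F=F_a$, this says
$$\sum_k\dot G_ke_k\equiv\rho F+\sum_lp_lF_{u_l}+\sum_i\zeta_i(X)F_{X_i}\pmod{\mathfrak m^{3\mu+1}},\qquad\zeta(0)=0 .$$
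Pass to $A=\mathbb R[[u,X]]/(F_u)$, which is free over $\mathbb R[[X]]$ on the $e_k$. In $A$ we have $\mathfrak m^{3\mu}\subset(X)^3$. Write $\rho=\sum\alpha_ie_i$, use (5), and compare coefficients. ∎

Let $d=\operatorname{rank}dG_0$. The Morse condition gives $d\ge3$. If $(*)$ fails, there are two cases.

**Case 1: $d\le\mu-2$.** Take $G_a=(I+a)G$, where $a$ ranges over all small $\mu\times\mu$ matrices. Consider the linear parts in (7), modulo the image of $d(G_a)_0$. The left sides fill a space of dimension $d(\mu-d)$. The right sides depend only on the $\mu$ numbers $\alpha_i(0)$. But $d\ge3$ and $\mu-d\ge2$ imply $d(\mu-d)>\mu$, a contradiction.

**Case 2: $d=\mu-1$ and $e_\mu\in\operatorname{im}dG_0$.** By the remark above, $\mu\ge5$. We use two properties of the table in §1.

First, give $t_j$ the weight $1-w_j$. These weights are proportional to
$$\begin{array}{ll}D_k:\ 2,4,\dots,2k-2\text{ and }k,&E_6:\ 2,5,6,8,9,12,\\ E_7:\ 2,6,8,10,12,14,18,\quad&E_8:\ 2,8,12,14,18,20,24,30,\end{array}$$
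and the weight $2$ belongs to $t_\mu$. So every other $t_j$ has at least twice the weight of $t_\mu$. As all weights are positive, the $c_{ij}^k$ can be taken to be homogeneous polynomials. Then $\delta_i$ raises weights by $w_i$.

Second, there are two indices $p,q<\mu$ such that $\mathfrak m e_p$ and $\mathfrak m e_q$ lie in $\mathbb Re_\mu$. For $D_k,E_6,E_7,E_8$ the pairs $(e_p,e_q)$ are $(u,v^{k-3})$, $(v^2,uv)$, $(uv,u^2)$, $(v^3,uv^2)$.

Choose $l<\mu$ with $e_l\notin\operatorname{im}dG_0$. There are coordinates $X=((t_j)_{j\ne l},s)$ in which $G_j=t_j$ for $j\ne l$ and $G_l=\chi(X)$. The function $\chi$ has no linear terms in $t_\mu$ or $s$. Deform $\chi$ by all linear combinations of the $t_j$ with $j\ne l,\mu$ and of the quadratic monomials in $X$. Fix a parameter for which Lemma 3 holds and, if there are variables $s$, the matrix $\chi_{ss}(0)$ is invertible.

Put $\sigma=t_l-\chi$. Applying $d_t\sigma$ to (7) shows that every deformation direction lies in the ideal
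$$(\sigma,\sigma_s,\delta_1\sigma,\dots,\delta_\mu\sigma)+\mathfrak m^3\subset\mathbb R[[t,s]].$$
The 2-jet of $\chi$ is one of these directions, so $t_l=\sigma+\chi$ also lies in the ideal. Solve $\sigma_s=0$ as $s=s(t)$, and put $\bar\sigma(t)=\sigma(t,s(t))$. Substitution gives
$$t_p,\ t_q,\ t_\mu^2\in(\bar\sigma,\delta_1\bar\sigma,\dots,\delta_\mu\bar\sigma)+\mathfrak m^3.\tag{8}$$

Let $\pi(h)\in\mathbb R^3$ be the vector of coefficients of $t_p,t_q,t_\mu^2$ in $h$. The series $\bar\sigma$ has no constant term and no linear term in $t_\mu$, so $\ell(e_\mu)=0$. By (6), each $\delta_i\bar\sigma$ also lacks these two terms. Hence $\pi(\alpha h)=\alpha(0)\pi(h)$ for each of these generators $h$.

Let $i\ge2$. By (6) and the second property, $\delta_i\bar\sigma$ has no linear term in $t_p$ or $t_q$. By the first property, every monomial of $\bar\sigma$ has at least the weight of $t_\mu^2$. Since $w_i>0$, the series $\delta_i\bar\sigma$ has no $t_\mu^2$ term either. Thus $\pi(\delta_i\bar\sigma)=0$.

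So $\pi$ maps the ideal in (8) into the span of $\pi(\bar\sigma)$ and $\pi(\delta_1\bar\sigma)$. By (8) the image is all of $\mathbb R^3$, a contradiction. This proves $(*)$. ∎

## 5. Proof of Theorem C

Use the form (1). The cubic part of $S(u,0)$ is equivalent to $u^2v$. Removing multiples of $uv$ and $u^2$ degree by degree gives formal coordinates $(U,V)$ on the $u$-plane with
$$S(u,0)=cU^2V+\psi(V),\qquad c\ne0,\quad \operatorname{ord}\psi\ge4 .$$
The type is $D_k$ exactly when $\operatorname{ord}\psi=k-1$. The components of $f$ generate the ideal
$$I=(y,\ UV,\ cU^2+\psi'(V),\ \psi(V)).$$
Also, by (1), the form $\langle d^2f_0(\cdot,\cdot),d\nu_0(\cdot)\rangle$ on $K$ is the third differential of $cU^2V$. The condition on $\xi$ means $dU(\xi)\ne0$.

**Part 1.** Let $j\ge2$. Call a regular curve $\gamma(\tau)$ *$j$-null* if $f\circ\gamma=O(\tau^{j+1})$. Along such a curve, the first and third generators of $I$ give $y=O(\tau^{j+1})$ and $U'=0$. Hence $V'\ne0$, and we choose the sign of $V$ so that $V'>0$. The second generator gives $U=O(\tau^j)$, and the third then gives $\operatorname{ord}\psi\ge j+2$. Conversely, if $\operatorname{ord}\psi\ge j+2$, a sufficiently long truncation of the $V$-axis is $j$-null.

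Along a $j$-null curve, (2) shows that $\langle f,\nu\rangle=\psi(V)+O(\tau^{j+3})$. On the other hand $d\langle f,\nu\rangle=\langle f,d\nu\rangle$, so
$$\langle f,\nu\rangle\circ\gamma=\frac{\langle f^{(j+1)},\nu'\rangle}{(j+2)!}\,\tau^{j+2}+O(\tau^{j+3}).$$
Take $j=k-3$. Then $\kappa\ne0$ if and only if $\operatorname{ord}\psi=k-1$, and $\kappa$ has the sign of the leading coefficient of $\psi$. Moreover $\langle d^2f_0(\xi,\xi),\nu'\rangle=2c\,dU(\xi)^2V'$ has the sign of $c$. This proves part 1.

**Part 2.** Consider the $k-1$ linearly independent functionals
$$h\mapsto h(0),\quad dh_0(\xi),\quad h',\ \dots,\ h^{(k-3)} .$$
They vanish on $I$ by Leibniz's rule. They also vanish on $U^2$, which is a nonzero multiple of $\lambda$ in $Q(f)$. So they form a basis of the dual of $Q(f)/\mathbb R\lambda$. The $\nu_i$ span this space exactly when the values of these functionals on $\nu$ are independent vectors.

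**Part 3.** The vectors $d^2f_0(\xi,\xi)$ and $d^2f_0(\xi,\gamma'(0))$, together with $\operatorname{im}df_0$, span $\nu(0)^\perp$. This space contains $f^{(k-2)}$, so $\mathcal D$ exists. Leibniz's rule gives $\mathcal D(hf_i)=h(0)\mathcal Df_i=0$, so $\mathcal D$ vanishes on $I$. It has order $k-2$, so it completes the functionals above to a basis of $Q(f)^*$. Now apply Theorem A(2). ∎

**Finding the curve.** Let $\eta$ span the radical of $B$. Then $d^2f_0(\eta,\eta)\in\operatorname{im}df_0$, so some curve $\tau\eta+\tau^2\zeta$ is 2-null.

Suppose $\gamma$ is $j$-null, $\gamma'(0)=\eta$ and $\langle f^{(j+1)},\nu'\rangle=0$. Then $f^{(j+1)}$ lies in
$$\{\nu(0),\nu'\}^\perp=\mathbb R\,d^2f_0(\xi,\eta)+\operatorname{im}df_0 .$$
Solve the linear equation $f^{(j+1)}/(j+1)!+\alpha\,d^2f_0(\xi,\eta)+df_0(\zeta)=0$. The curve $\gamma+\alpha\tau^j\xi+\tau^{j+1}\zeta$ is then $(j+1)$-null.

**The sign for $E_6$.** Here $S(u,0)=U^3\pm V^4$ in suitable coordinates, and $I=(y,U^2,V^3)$. The same computation shows that the sign is that of $\langle f''',\nu'\rangle$ along any 2-null curve.

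## 6. Proof of Theorem D

Give $u,v$ the weights $3,2$, and give the target coordinates $x,y,z$ the weights $5,6,8$. In this section $O(N)$ denotes terms of weight at least $N$, and $\varphi=u^2v+v^4$.

By (1), a rank-zero front is equivalent to some $f_S$ with $S\in\mathfrak m^3$. Linear changes of the target realize all linear substitutions in $S$ and all nonzero constant multiples of $S$. The Hessian of $\lambda$ has rank one exactly when $S$ can be brought in this way to $u^2v+\beta v^4+O(9)$. Then
$$S_{uu}S_{vv}-S_{uv}^2=-4u^2+24\beta v^3+O(7).$$
So the conditions of the theorem hold exactly when $f\sim f_S$ for some $S=\varphi+O(9)$. We classify these fronts.

**Step 1: the action of target flows.** Let $\Psi$ be a target diffeomorphism whose differential preserves the plane $z=0$. It takes $f_S$ to a reparametrization of $f_{S'}$ for a unique $S'$, which we denote by $\Psi_*S$. For the flow of a field $W=(W^1,W^2,W^3)$, differentiating $S=z+ux+vy$ gives
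$$\partial_\tau S_\tau=u\,W^1(f_{S_\tau})+v\,W^2(f_{S_\tau})+W^3(f_{S_\tau}).\tag{9}$$
Let $\theta(W)$ be the right side evaluated at $S_\tau=\varphi$.

Suppose $W$ has degree $d>0$, meaning that its components have weights $5+d,6+d,8+d$. On each jet space, (9) is an ordinary differential equation tangent to the affine space $\varphi+O(9)$. Hence
$$(\exp W)_*S=S+\theta(W)+O(9+d).\tag{10}$$

**Step 2: the image and kernel of $\theta$.** Up to constant factors, the components of $f_\varphi$ are
$$p=uv,\qquad q=u^2+4v^3,\qquad w=2u^2v+3v^4 .$$
Put $P=\mathbb R[p,q,w]$ and $T=P+uP+vP$. The image of $\theta$ in degree $d$ is the part of $T$ of weight $8+d$.

The monomials $1,u,v,v^2,v^3$ span $\mathbb R[u,v]/(p,q,w)$. So $\mathbb R[u,v]/T$ is generated over $P$ by $v^2$ and $v^3$. From the elements $up,\ w,\ p^2,\ vw,\ pq,\ uw,\ vp^2$ we see that $T$ contains $v^4,\ u^2v^2,\ v^5,\ uv^4,\ u^2v^3$. It also contains $qv^4$. Therefore, modulo $T$,
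$$qv^2=pv^3=0,\quad qv^3=4v^6,\quad wv^2=3v^6,\quad p^2v^2=-4v^7,\quad wv^3=-5v^7 .$$
These relations show that $p,q,w$ annihilate $v^6$ and $v^7$, and that $q,w$ annihilate $pv^2=uv^3$. Thus
$$\mathbb R[u,v]=T+\operatorname{span}\{v^2,v^3,uv^3,v^6,v^7\}.\tag{11}$$

For $d=1,\dots,6$, the fields of degree $d$ form spaces of dimensions $1,2,2,2,3,3$. The polynomials of weight $8+d$ form spaces of dimensions $2,2,2,3,2,3$. By (11), the ranks of $\theta$ are at least $1,2,2,2,2,2$. The Euler field $\mathbf e=(5x,6y,8z)$ satisfies $\theta(\mathbf e)=0$, so $x\mathbf e$ and $y\mathbf e$ lie in the kernel in degrees $5$ and $6$. The rank bounds are therefore equalities. We conclude:

- $\theta$ is injective for $1\le d\le4$, and its kernel for $d=5$ is $\mathbb R\,x\mathbf e$;
- none of $uv^3,v^6,v^7$ lies in $T$.

**Step 3: the normal form.** By (10) and (11), any $S=\varphi+O(9)$ can be brought to $S_{abc}+O(N)$ for every $N$, with $a,b,c$ independent of $N$. It remains to remove the error term.

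The front $f_S$ is the restriction of
$$\Pi_S(u,v,x,y)=(x,\ y,\ S-xu-yv)$$
to its critical set. So equivalent maps $\Pi_S$ give equivalent fronts. The extended right-left normal space of $\Pi_S$ is
$$\mathcal N=\mathcal E_2\big/\big(f_S^*\mathcal E_3+u\,f_S^*\mathcal E_3+v\,f_S^*\mathcal E_3\big).$$
By the preparation theorem it is a finitely generated $\mathcal E_3$-module. Each ideal $(f_S^*\mathfrak m^j)\mathcal E_2$ contains a power of the maximal ideal. Applying (11) weight by weight therefore gives $\dim\mathcal N/\mathfrak m^j\mathcal N\le5$ for all $j$. By Nakayama's lemma, $\dim\mathcal N\le5$.

A map germ of finite right-left codimension is finitely determined [9]. Applying this to $\Pi_{S_{abc}}$ and taking $N$ large, we get $f_S\sim f_{S_{abc}}$.

**Step 4: equivalences between normal forms.** The scaling $S\mapsto\kappa^{-8}S(\kappa^3u,\kappa^2v)$ sends $(a,b,c)$ to $(\kappa a,\kappa^4b,\kappa^6c)$. For the flow of $x\mathbf e$ starting at $S_{abc}$, equation (9) reads
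$$\partial_\tau S=S_u\,(8S-3uS_u-2vS_v)=-2a\,u^2v^4+O(15).\tag{12}$$
Since $u^2v^4\equiv-4v^7$ modulo $T$, this flow followed by Step 3 replaces $c$ by $c+8a\tau$ and fixes $a,b$. So the stated conditions on the triples are sufficient.

**Step 5: there are no other equivalences.** Suppose $\Psi\circ f_{S_{abc}}=f_{S_{a'b'c'}}\circ h$. Both fronts have 2-jet $(2uv,u^2,0)$. Comparing 2-jets gives, at the origin,
$$d\Psi_3\in\mathbb R\,dz,\qquad d\Psi_2\in\mathbb R\,dy+\mathbb R\,dz,\qquad dh_1\in\mathbb R\,du .$$
Quadratic monomials have weight at least $10$ in the target and at least $4$ in the source. So $\Psi$ and $h$ preserve the weight filtrations, and their parts of degree zero form a diagonal symmetry of $f_\varphi$. The component $u^2+4v^3$ forces this symmetry to be one of the scalings in Step 4. After composing with a scaling, we may assume it is the identity.

Then $\Psi$ agrees, to any prescribed finite order, with a product $\exp W_N\circ\dots\circ\exp W_1$, where $W_d$ has degree $d$. Compare weights $9,\dots,13$ in turn, using (10) and Step 2. This gives
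$$W_1=\dots=W_4=0,\qquad a'=a,\qquad b'=b,\qquad W_5=\tau x\mathbf e$$
for some $\tau$. In weight $14$, equation (12) gives
$$(c'-c)v^7=-2a\tau\,u^2v^4+\theta(W_6).$$
Hence $c'=c+8a\tau$. In particular $c'=c$ when $a=0$. ∎

## References

1. V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps, Vol. I*, Birkhäuser, 1985.
2. V. I. Arnold, Wave front evolution and equivariant Morse lemma, *Comm. Pure Appl. Math.* 29 (1976), 557–582.
3. I. Breva Ribes, R. Oset Sinha, Simplicity of augmentations of codimension 1 germs and by Morse functions, arXiv:2203.09223.
4. T. Cooper, D. Mond, R. Wik Atique, Vanishing topology of codimension 1 multi-germs over $\mathbb R$ and $\mathbb C$, arXiv:math/9912016.
5. V. V. Goryunov, Singularities of projections of complete intersections, *J. Soviet Math.* 27 (1984), 2785–2811.
6. G. Ishikawa, Infinitesimal deformations and stabilities of singular Legendre submanifolds, arXiv:math/0311182.
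7. S. Izumiya, K. Saji, M. Takahashi, Horospherical flat surfaces in hyperbolic 3-space, *J. Math. Soc. Japan* 62 (2010).
8. M. Kokubu, W. Rossman, K. Saji, M. Umehara, K. Yamada, Singularities of flat fronts in hyperbolic 3-space, arXiv:math/0401110.
9. J. N. Mather, Stability of $C^\infty$ mappings III: finitely determined map-germs, *Publ. Math. IHÉS* 35 (1968).
10. D. Mond, R. Pellikaan, Fitting ideals and multiple points of analytic mappings, in *Lecture Notes in Math.* 1414, Springer, 1989.
11. C. Muñoz-Cabello, J. J. Nuño-Ballesteros, R. Oset Sinha, Counting $D_4$ singularities in the image of a wave front, arXiv:2505.07644.
12. I. R. Porteous, Probing singularities, in *Proc. Sympos. Pure Math.* 40, Part 2, AMS, 1983.
13. K. Saji, Criteria for $D_4$ singularities of wave fronts, arXiv:0906.5270.
14. K. Saji, Normal form of $D_4^+$-singularities of fronts and its applications, arXiv:2312.05931; Geometry of $D_4^-$-front singularities and a Gauss–Bonnet type formula, arXiv:2606.29491.
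15. K. Saji, M. Umehara, K. Yamada, $A_k$ singularities of wave fronts, arXiv:0804.0701.
16. V. M. Zakalyukin, Reconstructions of fronts and caustics depending on a parameter and versality of mappings, *J. Soviet Math.* 27 (1984), 2713–2735.
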